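# Persistence of density waves and the exact imbalance plateau for randomly interacting bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Bose–Hubbard chain with hopping $J$ whose only disorder is in the on-site interaction, drawn uniformly from $[0,U]$. We prove that the multiply occupied sites of a random Fock state stay frozen for times that grow faster than any power of $U/J$. This holds uniformly in the length of the chain, with no cutoff on occupation numbers. For density waves we find the imbalance plateau exactly to first order in $J/U$. It is $1-19.90\,J/U$ for $|1212\ldots\rangle$ and $1-1.90\,J/U$ for $|0303\ldots\rangle$, which corrects both known two-site predictions. For these two states we prove the plateau up to $Jt$ of almost $U/J$, and up to superpolynomial times if a vanishing fraction of defects is allowed or occupations are truncated. Waves with at least two bosons on every site reach superpolynomial times without either modification.

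## I. Introduction

Many-body localization (MBL) is the failure of an isolated, disordered, interacting system to thermalize [1]. Its standard experimental signature is the imbalance between even and odd sites, which stays finite after a density wave is released [2]. Simulations reach only short times or short chains, so statements about long times in the thermodynamic limit must come from analysis.

Most rigorous results concern spin chains in strong random fields. MBL has been derived there from an assumption on level statistics [3,4]. Without that assumption, heat conduction is known to be anomalous [5], and the dynamics is slow up to times of roughly $\exp(c\ln^2W)$, where $W$ is the disorder strength [6,7]. For the clean Bose–Hubbard chain, slow energy transport has been proved in equilibrium at high density [8].

Sierant, Delande and Zakrzewski gave numerical evidence that random interactions alone can localize bosons, and that high-energy states localize first [9,10]; see also [11]. Their simulations of long chains extend to $Jt=50$. From a two-site approximation they predicted the long-time imbalances

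$$
I_{|1212\ldots\rangle}=1-8\pi J/U,\qquad I_{|0303\ldots\rangle}=1-\sqrt3\,\pi J/U. \tag{1}
$$

We know of no rigorous localization result for this model, and the theorems above do not apply to it. Occupations are unbounded and the initial state is far from equilibrium. Moreover, empty and singly occupied sites have the same energy. They form a gas that can stay mobile while the other sites are frozen, as observed for fermions in [12].

Here we prove that the memory of the initial state survives for superpolynomial times in arbitrarily long chains, and we replace (1) by the exact first-order law. The idea of summing over rare resonances comes from [9,10]; see [13] for its use in spin chains. Our perturbative tool is the Schrieffer–Wolff transformation [14], as in [6,7], and nonresonant regions serve as bottlenecks, as in [5]. The new steps are the control of occupation numbers out of equilibrium and the proof that a resonant spot keeps its level populations in contact with the mobile gas.

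## II. The model

On an open chain of $L$ sites the Hamiltonian is

$$
H=H_0+V,\qquad H_0=\sum_iU_i\hat m_i,\qquad V=-J\sum_i(\hat a_{i+1}^\dagger\hat a_i+\mathrm{h.c.}), \tag{2}
$$

where $\hat m_i=\hat n_i(\hat n_i-1)/2$ and the $U_i$ are independent and uniform in $[0,U]$. Put $\Lambda=U/J$. A site is *heavy* if $n_i\ge2$ and *light* otherwise. On a heavy site, $m_i$ determines $n_i$. A *cutoff* $M$ means that $H$ is projected onto configurations with all $n_i\le M$.

The initial state is a Fock state with occupations $n_i^0\le n_*$, independent of the disorder. The symbol $\mathbb E$ averages over the disorder and, if it is random, over the initial state.

Fix $\gamma\in(0,1/100]$. The constants $c,C>0$ may depend on $\gamma$, $n_*$ and a fixed cutoff, but not on $L$, $\Lambda$ or the probability $p$ below. Throughout, $\Lambda$ is sufficiently large.

**Theorem 1.** *Let the $n_i^0$ be independent, each at least 2 with probability at least $p$, where $e^{-\sqrt{\ln\Lambda}}\le p\le1/2$. Without any cutoff, for every $L$ and every site $i$,*

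$$
\mathbb E\langle\mathbf 1(\hat m_i\ne m_i^0)\rangle_t\le\Lambda^{-1+2\gamma}
\quad\text{for}\quad 0\le Jt\le\exp\!\left[\frac{c\ln^{3/2}\Lambda}{\ln^{1/2}(1/p)}\right].
$$

The density wave $(\mu,\nu)$ has $\mu$ bosons on odd sites and $\nu$ on even sites. In a wave *with defects*, each odd site independently holds two bosons instead with probability $p$, in the range above. For perfect waves we set $p=0$. With $N_e$ and $N_o$ the populations of even and odd sites, the imbalance is

$$
I(t)=\frac{\mathbb E\langle N_e-N_o\rangle_t}{\mathbb E\langle N_e-N_o\rangle_0}.
$$

A bar denotes the average over a time window of length $\tau$. We treat four settings.

| | wave | cutoff | $JT$ |
|---|---|---|---|
| (a) | $2\le\mu<\nu$ | none | $\exp(c\ln^2\Lambda/\ln\ln\Lambda)$ |
| (b) | $(1,2)$ or $(0,3)$, with defects | none | $\exp(c\ln^{3/2}\Lambda/\ln^{1/2}(1/p))$ |
| (c) | $(1,2)$ or $(0,3)$ | none | $\Lambda^{1-5\gamma}$ |
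| (d) | $(1,2)$ or $(0,3)$ | fixed $M\ge\nu+2$ | $\exp(c\ln^2\Lambda)$ |

**Theorem 2.** *In each setting, for all even $L\ge\Lambda^2$ and every window contained in $[0,T]$,*

$$
\left|\,\overline I-1+\kappa_{\mu\nu}\frac JU\right|\le C\,\frac JU\left(\Lambda^{-\gamma/2}+\frac1{J\tau}+p\right). \tag{3}
$$

*For $2\le\mu<\nu$,*

$$
\kappa_{\mu\nu}=\frac{4\pi}{\nu-\mu}\left[\frac{\sqrt{\nu(\mu+1)}}{\nu-1}-\frac{\sqrt{\mu(\nu+1)}}{\nu}\right]. \tag{4}
$$

*For the other two waves, $\kappa_{12}=8\pi-2G_4\approx19.90$ and $\kappa_{03}=\frac23G_3\approx1.904$, where*

$$
G_3=\int_0^\infty\!\frac{(27y^4+420y^2+1020)\,dy}{9y^6+150y^4+688y^2+1000},\qquad
G_4=\int_0^\infty\!\frac{(675y^4+2532y^2+2604)\,dy}{225y^6+1610y^4+3676y^2+2744}. \tag{5}
$$

In (b) one may take $p=1/\ln\Lambda$. For $J\tau\to\infty$ the error is then $o(J/U)$, while $T$ is still superpolynomial.

From now on we set $U=1$ and write $J=\varepsilon$ and $U_i=u_i$.

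## III. Short blocks – normal form approach

In this section the chain has a cutoff $M$. We label the site of interest 0 and use the blocks

$$
B=[-3K-1,3K+1],\qquad B'=[-2K-1,2K+1],
$$

shortened if they overlap an end of the chain. We require $K\ge8/\gamma$ and

$$
D:=(M+1)^{6K+3}\le\varepsilon^{-\delta}. \tag{6}
$$

We write $X\lesssim Y$ for $X\le CD^{C}Y$ with an absolute exponent. The constant $\delta=\delta(\gamma)>0$ is chosen last, so these prefactors are smaller than the fixed powers of $1/\varepsilon$ that occur below. Set

$$
\rho=\varepsilon^{-\gamma/2},\qquad T_K=\varepsilon^2\rho^K .
$$

### Normal form

Multiply the hopping on each bond of $B$ by a complex number $z_j$ with $|z_j|\le r$, where $r\ge1$. The physical chain has all $z_j=1$. Given $g>0$, let $\Pi$ keep only the matrix elements between Fock states whose $H_0$ energies differ by at most $g$. Let $v=2\varepsilon M|B|\sqrt D$.

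**Lemma 1.** *If $rv\le g/100$, there are operators $S(z)$ and $Z(z)$ on $B$, holomorphic in $z$, such that on $B$*

$$
e^S(H_0+V)e^{-S}=H_0+Z,\quad Z=\Pi Z,\quad \|S\|\le\frac{2rv}g,\quad \|Z-\Pi V\|\le\frac{C(rv)^2}g. \tag{7}
$$

*Both conserve particle number, and $S$ is anti-Hermitian for real $z$. If a bond is cut ($z_j=0$), each is the sum of the corresponding operators for the two pieces.*

*Proof.* Let $\Gamma$ divide each matrix element removed by $\Pi$ by its energy difference, and set the other elements to zero. For $S=\Gamma Y$ we have $[S,H_0]=-(1-\Pi)Y$. Expanding the exponentials shows that the first identity in (7) holds with $Z=\Pi Y$, provided

$$
Y=e^{\operatorname{ad}S}V-\sum_{k\ge1}\frac{(\operatorname{ad}S)^k}{(k+1)!}(1-\Pi)Y .
$$

In the Hilbert–Schmidt norm, $\|V\|_2\le rv$, the maps $\Pi$ and $1-\Pi$ are contractions, and $\|\Gamma\|\le1/g$. On the ball $\|Y\|_2\le2rv$ we have $\|\operatorname{ad}S\|\le4rv/g\le1/25$. The right side therefore differs from $V$ by at most $C(rv)^2/g$ and is a contraction of the ball into itself.

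The iterates starting from $Y=0$ are holomorphic, conserve particle number, and are Hermitian for real $z$. They split at a cut bond because $H_0$ is a sum of on-site terms, so that $\Pi$ and $\Gamma$ preserve supports. The fixed point inherits these properties. ∎

We shall often use the following estimate. Suppose a holomorphic function $F$ of $k$ variables $|z_j|\le r$ vanishes whenever one of them is zero. Dividing by their product and applying the maximum principle gives

$$
\|F(1,\ldots,1)\|\le r^{-k}\sup\|F\|. \tag{8}
$$

Let $A$, with $\|A\|\lesssim1$, be an operator on $B'$, possibly multiplied by a function of $N_{\le0}=\sum_{i\le0}\hat n_i$. Its dressed version $\tilde A=e^{-S}Ae^S$ satisfies

$$
\|\tilde A-A\|\lesssim\varepsilon/g,\qquad
\big\|[H,\tilde A]-e^{-S}[H_0+Z,A]e^S\big\|\lesssim r^{-K}. \tag{9}
$$

The first bound is (7) with $r=1$. The second expression is the commutator of $\tilde A$ with the hopping across the two ends of $B$. Attach one variable $z_j$ to both bonds $(j,j+1)$ and $(-j-1,-j)$, for $2K+1\le j\le3K$. If $z_j=0$, the outer parts of $S$ commute with $A$ and the commutator vanishes. So (8) gives (9).

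### Nonresonant blocks

A *difference vector* is a nonzero vector $\mathbf d=\mathbf m(n)-\mathbf m(n')$, where $n,n'$ are configurations of $B$. There are at most $D^2$ of them, and they have integer entries. Hence $\mathbf d\cdot\mathbf u$ has probability density at most 1. For linearly independent $\mathbf d,\mathbf d'$, some $2\times2$ minor is a nonzero integer, so the joint density of $\mathbf d\cdot\mathbf u$ and $\mathbf d'\cdot\mathbf u$ is also at most 1. In particular, $\Delta=\min_{\mathbf d}|\mathbf d\cdot\mathbf u|$ satisfies

$$
\Pr(\Delta\le\xi)\le2D^2\xi. \tag{10}
$$

Put $g_1=\varepsilon^{1-\gamma}$. If $\Delta>g_1$, apply Lemma 1 with $g=\Delta/2$ and $r=\rho$. Then $Z$ commutes with every $\hat m_i$. For $A=\mathbf 1(\hat m_0=m_0^0)$ and $t\le T_K$, Eq. (9) gives

$$
\|(1-A)\psi(t)\|\le2\|\tilde A-A\|+t\|[H,\tilde A]\|\lesssim\varepsilon/\Delta+\varepsilon^2 .
$$

By (10), $\mathbb E[\Delta^{-2};\Delta>g_1]\le4D^2/g_1$. For any initial Fock state and $t\le T_K$ we obtain

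$$
\mathbb E\big[\langle1-A\rangle_t;\ \Delta>g_1\big]\lesssim\varepsilon^{1+\gamma},\qquad
\mathbb E\langle1-A\rangle_t\lesssim\varepsilon^{1-\gamma}. \tag{11}
$$

## IV. Long-time dynamics and removal of the cutoff

Condition (6) needs a small cutoff, whereas a priori the number of bosons on a site could grow linearly in time. We first impose a large cutoff, following the strategy of [15]. We then show that runs of heavy sites keep the occupations far below it.

### Reduction to a finite chain

**Lemma 2.** *Let $|f(n)|\le1+n$, let $T$ be a large integer, and let $\varepsilon t\le T$. Restricting the chain to $[-T^4,T^4]$ and imposing the cutoff $T^2$ changes $\langle f(\hat n_0)\rangle_t$ by at most $C/T^2$.*

*Proof.* Let $F=1+\sum_je^{-|j-i|/T}\hat n_j$. For any function $\Phi$ of the occupations,

$$
\Big|\frac{d}{dt}\langle\Phi\rangle\Big|\le\sum_n|\psi_n|^2\sum_{n'}|H_{nn'}|\,|\Phi_n-\Phi_{n'}|.
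$$

A hop across $(j,j+1)$ has amplitude at most $\varepsilon(n_j+n_{j+1})$. It changes $F$ by at most $C/T$ times either of the two weights. Taking $\Phi=F^k$ gives $|d\langle F^k\rangle/dt|\le C_k\varepsilon\langle F^k\rangle/T$, and hence

$$
\langle\hat n_i^k\rangle_t\le C_kT^k. \tag{12}
$$

This remains true if hopping matrix elements are deleted. By (12), we may replace $f$ by $f\,\mathbf 1(n\le T^2)$, which is bounded by $2T^2$.

Next impose the cutoff $T^2$ on the sites $|j|\le T^4+1$. By Hölder's inequality and (12), each deleted hopping term maps the evolved state to a vector of norm at most $C_k\varepsilon T^{3/2-k/4}$. By Duhamel's formula the state changes by at most $C_kT^{13/2-k/4}$. Take $k=50$.

Finally, cut the two bonds leaving $[-T^4,T^4]$. We use the Lieb–Robinson bound with arbitrary on-site terms [16]. For bond terms of norm at most $\mathcal J$, and local operators $O,O'$ at distance $R\ge C\mathcal Jt$, it gives $\|[O(t),O']\|\le2\|O\|\|O'\|(C\mathcal Jt/R)^R$. Here $\mathcal Jt\le2T^3$ and $R=T^4$, so the error from the cut is negligible. ∎

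### Barriers

Consider this finite chain with a smaller cutoff $M$ obeying (6). Fix $1\le s\le K-1$. Call a site $b$ a *barrier* if the block $B_b$ centered on it has $\Delta>2\varepsilon^\gamma$ and the sites $b,\ldots,b+s-1$ are initially heavy. Define

$$
A_b=\mathbf 1(\hat n_j=n_j^0\text{ for }b\le j<b+s)\;\mathbf 1(N_{\le b}=N^0_{\le b}).
$$

Apply Lemma 1 on $B_b$ with $g=\varepsilon^\gamma$ and $r=\varepsilon^{2\gamma-1}$. Then $Z$ conserves every $\hat m_j$. If one of the $s+1$ bonds touching the heavy run is cut, $Z$ also conserves the number of particles to the left of that bond, and so it commutes with $A_b$. By (8) and (9), uniformly in $b$,

$$
\|\tilde A_b-A_b\|\le\theta\lesssim\varepsilon^{1-\gamma},\qquad
\|[H,\tilde A_b]\|\le\omega\lesssim\varepsilon^{(1-2\gamma)(s+1)} .
$$

In setting (c) we take $s=1$ and $T=\varepsilon^{-2+5\gamma}$. In (a), (b) and Theorem 1 we take $s=K-1$ and $T=T_K$. We round $T$ down to an integer. In all cases $\theta+\omega T\le1/2$.

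A single barrier fails with a probability that is too large for our purpose, but the failure amplitudes of several barriers multiply. Take as candidates even sites spaced by $6K+6$. The operators $A_b$, $\tilde A_b$ and $[H,\tilde A_b]$ are built from number-conserving operators on $B_b$ and its two adjacent sites, and from the number of particles to their left. Operators of different barriers therefore commute.

For a set $\mathcal X$ of $k$ barriers, put $\Theta_{\mathcal X}=\prod_{b\in\mathcal X}(1-\tilde A_b)$. Since $A_b\psi(0)=\psi(0)$, we have $\|\Theta_{\mathcal X}\psi(0)\|\le\theta^k$. Hence

$$
\|\Theta_{\mathcal X}\psi(t)\|\le\theta^k+\omega\sum_{b\in\mathcal X}\int_0^t\|\Theta_{\mathcal X\setminus b}\psi(t')\|\,dt'.
$$

Induction on $k$ gives

$$
\|\Theta_{\mathcal X}\psi(t)\|\le(\theta+\omega t)^k\le2^{-k},\qquad t\le T. \tag{13}
$$

By (10), the candidates are barriers independently with probability at least $p_s/2$. Here $p_s=1$ in (a) and (c), and $p_s=p^K$ in (b) and Theorem 1. Choose

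$$
k=\lceil15\ln T\rceil,\qquad \ell=\lceil CK\ln T/p_s\rceil,\qquad M=(2\ell+2)n_* .
$$

By the Chernoff bound, an interval of $\ell$ sites contains $k$ complete barrier blocks except with probability $T^{-10}$. So all such intervals of the finite chain do, except with probability $CT^{-6}$.

On this event, fix a site $i$. Take sets $\mathcal X$ and $\mathcal X'$ of $k$ barriers whose blocks lie within distance $\ell$ to its left and to its right. For $b\in\mathcal X$ and $b'\in\mathcal X'$, the range of $A_bA_{b'}$ has $n_i\le(2\ell+1)n_*<M$. The dressings commute with $\hat n_i$, so the same holds on the range of $\tilde A_b\tilde A_{b'}$. An end of the chain within distance $\ell$ serves as a perfect barrier on that side.

All these projectors commute, so $\mathbf 1(\hat n_i=M)\le\Theta_{\mathcal X}+\Theta_{\mathcal X'}$. By (13),

$$
\|\mathbf 1(\hat n_i=M)\psi(t)\|\le2T^{-10}.
$$

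Since $M\le D\le T$, Duhamel's formula shows that the states evolved with cutoffs $M$ and $T^2$ differ in norm by at most $CT\cdot T^4\cdot M\cdot T^{-10}\le CT^{-4}$. Together with Lemma 2 this gives the following conclusion.

*For $t\le T$, the values of $\mathbb E\langle f(\hat n_0)\rangle_t$ without cutoff and in the finite chain with cutoff $M$ differ by at most $C/T^2\le\varepsilon^3$.*

It remains to satisfy (6). For $K\le\ln\Lambda$ we have $M\le C\ln^3\Lambda/p_s$. We may therefore take

- $K\simeq c\ln\Lambda/\ln\ln\Lambda$ in (a) and (c);
- $K\simeq c\,[\ln\Lambda/\ln(1/p)]^{1/2}$ in (b) and Theorem 1;
- $K\simeq c\ln\Lambda$ in (d), where the cutoff is given.

As $\varepsilon T_K=\exp[(\gamma K/2-3)\ln\Lambda]$, these choices give the stated times. Theorem 1 now follows from (11). For Theorem 2 it suffices to study a chain with cutoff for $t\le T_K$.

## V. Final imbalance: resonant spots at large $U$

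Let site 0 be even, with $B$ inside the chain, and fix the initial pattern. We compute $\mathbb E\overline{\langle\hat n_0\rangle}-\nu$ and call a contribution *negligible* if it is $\lesssim\varepsilon^{1+\gamma}$. Put

$$
g_2=\varepsilon^{1/4},\qquad\eta=\varepsilon^{5/4}.
$$

### Reduction to one resonance

The event $\Delta>g_1$ is negligible by (11). So is the event that two linearly independent difference vectors satisfy $|\mathbf d\cdot\mathbf u|\le g_1$ and $|\mathbf d'\cdot\mathbf u|\le g_2$, since its probability is $\lesssim g_1g_2$. The remaining event has probability $\lesssim\varepsilon^{1-\gamma}$, so within it errors $\lesssim\varepsilon^{1/5}$ are negligible.

On that event, all difference vectors with $|\mathbf d\cdot\mathbf u|\le g_2$ are multiples of one primitive integer vector $\boldsymbol\lambda$, and $x=\boldsymbol\lambda\cdot\mathbf u$ satisfies $|x|\le g_1$. Conversely, every difference vector parallel to $\boldsymbol\lambda$ has $|\mathbf d\cdot\mathbf u|\le M^2g_1<g_2$.

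Apply Lemma 1 with $g=g_2$ and $r=\rho$. Then $\Pi$ keeps exactly the transitions that change $\mathbf m$ by a multiple of $\boldsymbol\lambda$, and

$$
\|Z-\Pi V\|\lesssim\varepsilon^{7/4-\gamma}. \tag{14}
$$

Let $A=\mathbf 1(\hat n_0=\nu)$. If $\lambda_0=0$, then $Z$ commutes with $A$. If the support of $\boldsymbol\lambda$ contains 0 and leaves $[-K,K]$, cutting any of $K$ bonds disconnects it, after which $Z$ again commutes with $A$. In both cases (8) and (9) give $|\langle\hat n_0\rangle_t-\nu|\lesssim\varepsilon^{3/4}$. We may thus assume

$$
0\in\operatorname{supp}\boldsymbol\lambda\subset[-K,K].
$$

Let $Q$ project onto the configurations of $B'$ with $\mathbf m=\mathbf m^0+\hat q\boldsymbol\lambda$ for an integer $\hat q$. It commutes with $Z$. On its range define the *spot Hamiltonian*

$$
h=x\hat q+\Pi V_{B'} .
$$

Every bond contains an even site. Outside the support of $\boldsymbol\lambda$ that site is heavy, and any hop changes its $m$. Hence $h$ contains no hopping outside $[-K-1,K+1]$.

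**Lemma 3.** *Let $E$ be an eigenvalue of $h$ at distance at least $\eta$ from all others, with spectral projector $P_E$. Then $|\langle P_E\rangle_t-\langle P_E\rangle_0|\lesssim\varepsilon^{1/2-\gamma}$ for $t\le T_K$.*

*Proof.* Attach $z_j$ to the bonds $(j,j+1)$ and $(-j-1,-j)$ for $K+1\le j\le2K$. Let $Z'(z)$ be the normal form of the smaller block $B'$. On the range of $Q$, and up to a constant,

$$
H_0+Z'(z)=h+W(z),\qquad\|W(z)\|\lesssim\varepsilon^{7/4-\gamma}\ll\eta .
$$

Let $P'(z)$ be its Riesz projector for the circle of radius $\eta/2$ about $E$. It is holomorphic, and $\|P'(z)-P_E\|\lesssim\varepsilon^{1/2-\gamma}$.

Suppose $z_j=0$. Then $W$ splits into commuting parts inside and outside $[-j,j]$. Both are much smaller than $\eta$, so the outer part cannot move spectrum across the circle. Thus $P'=P_{\rm in}\otimes Q_{\rm out}$, where $P_{\rm in}$ is a Riesz projector of the inner Hamiltonian and $Q_{\rm out}$ fixes the $m_i$ on the rest of $B'$.

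The inner parts of $Z$ and $Z'$ coincide, and the outer parts of $Z$ conserve every $\hat m_i$. Therefore $[H_0+Z(z),P'(z)]=0$ whenever some $z_j=0$. By (8) and (9), the dressed projector $\tilde P'$ obeys $\|[H,\tilde P']\|\lesssim\rho^{-K}$. Integrating over time and undoing the dressing proves the lemma. ∎

### Inactive resonances

Call $\boldsymbol\lambda$ *inactive* if no single hop from a configuration with $\mathbf m=\mathbf m^0$ changes $\mathbf m$ by a multiple of $\boldsymbol\lambda$. Then $h$ vanishes on the subspace $\hat q=0$, which contains the initial state and has $n_0=\nu$.

The sign of $\hat q\lambda_0$ is that of $n_0-\nu$, and one hop changes $n_0$ by at most one. So $h$ preserves the sign of $\hat q$. In the two sectors with $\hat q\ne0$, every eigenvalue is monotone in $x$ with slope at least 1 in modulus. The values of $x$ for which one of them lies in $[-\eta,\eta]$ have measure at most $2\eta D$.

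Summed over $\boldsymbol\lambda$, this event is negligible. Outside it, Lemma 3 with $E=0$ keeps $n_0$ equal to $\nu$ up to a negligible error.

### Active resonances

If $\boldsymbol\lambda$ is active, the hop in question joins site 0 to a neighbor $o=\pm1$ that holds $n_o$ bosons. The hops out of and into site 0 have

$$
\mathbf d=n_o\mathbf e_o-(\nu-1)\mathbf e_0,\qquad \mathbf d=\nu\mathbf e_0-(n_o-1)\mathbf e_o, \tag{15}
$$

respectively, with $n_o\ge1$ in the second case. Thus either $\boldsymbol\lambda$ has two entries of opposite sign, or $\boldsymbol\lambda=\mathbf e_0$ and a neighbor is light.

Put $y=x/\varepsilon$. We show that $h/\varepsilon$ splits into tridiagonal *components* of size at most three, whose characteristic polynomials have integer coefficients in $y$. The initial state lies in one component, which is repeated for each configuration of the light sites not involved. We also show that its polynomial $\phi$ is coprime to that of every component that is not such a copy.

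*Two-site resonance.* On the range of $Q$, the combination $|\lambda_o|m_0+|\lambda_0|m_o$ is a positive constant. A hop $(n_0,n_o)\leftrightarrow(n_0-1,n_o+1)$ is kept by $\Pi$ only if $(n_0-1,n_o)$ is proportional to $(|\lambda_0|,|\lambda_o|)$. The combination increases strictly along this ray, so exactly one such pair exists. Its amplitude is $w=\sqrt{n_0(n_o+1)}\ge2$.

The only other allowed hop has amplitude 1 and joins sites 0 and $-o$ when both are light. It can extend the pair to a chain of three states only if $\nu=2$ and site $-o$ is empty. That is not the initial situation, because $\nu=2$ implies $\mu=1$. At $y=0$ the unextended pair has eigenvalues $\pm w$, while all other components have eigenvalues in $\{0,\pm1,\pm\sqrt{w^2+1}\}$. This proves coprimality when the initial state belongs to the pair.

It fails to belong to the pair only for the wave $(0,3)$ with site $o$ empty. There $m_0+2m_o=3$ allows just the isolated initial configuration $(3,0)$ and the pair $(3,1)\leftrightarrow(2,2)$. Their eigenvalues at $y=0$ are $0$ and $\pm\sqrt6$, so coprimality holds again.

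*Weak site, $\boldsymbol\lambda=\mathbf e_0$.* Here $u_0$ is small, and site 0 exchanges particles with its light neighbors, which remain light. Let $N$ be the number of particles on these sites and site 0 together. With one light neighbor, the components have eigenvalues $\pm\sqrt N$ or $0$ at $y=0$, and coprimality follows.

With two light neighbors, the antisymmetric states are components of size one. Up to a common shift, the symmetric states with $n_0=N,N-1,N-2$ give

$$
\begin{pmatrix}
\binom N2y&-\sqrt{2N}&0\\
-\sqrt{2N}&\binom{N-1}2y&-\sqrt{2N-2}\\
0&-\sqrt{2N-2}&\binom{N-2}2y
\end{pmatrix}. \tag{16}
$$

The matrix is smaller if $N<2$ or $N>M$. The state $|030\rangle$ is its first basis vector for $N=3$, and $|121\rangle$ is its last for $N=4$.

At $y=1$ the two characteristic polynomials are $E^3-4E^2-7E+12$ and $E^3-10E^2+13E+26$. Their roots lie in $(-3,-2),(1,2),(4,5)$ and in $(-2,-1),(3,4),(7,8)$, so none is an integer. By Gauss's lemma, $\phi$ is irreducible over $\mathbb Q(y)$. It could share a factor only with an identical cubic, and this is excluded because the trace of (16) determines $N$.

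*Separation of levels.* By coprimality, the resultant $\mathcal R(y)$ of $\phi$ and the polynomial of another component is a nonzero integer polynomial of degree at most 9. It is a product of at most nine eigenvalue differences, each $\lesssim\varepsilon^{-\gamma}$. If one difference is below $\eta/\varepsilon$, then $|\mathcal R(y)|\lesssim\varepsilon^{1/4-8\gamma}$.

The leading coefficient of $\mathcal R$ has modulus at least 1, so this confines $y$ to a set of measure $\lesssim\varepsilon^{(1/4-8\gamma)/9}\le\varepsilon^\gamma$. The corresponding event is negligible. Within the initial component the eigenvalues are simple and the diagonal entries have distinct slopes, so the levels of $h$ are spaced by at least $c\varepsilon(1+|y|)$.

Lemma 3 therefore applies to all levels of the initial component. Summing over these levels,

$$
\langle\hat n_0\rangle_t=\sum_{E,E'}\langle P_E\hat n_0P_{E'}\rangle_t
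$$

up to an error $\lesssim\varepsilon^{1/5}$. Each $P_E\hat n_0P_E$ is a multiple of $P_E$, so the diagonal terms keep their initial values to the same accuracy.

For $E\ne E'$ let $X=P_E\hat n_0P_{E'}$. The identity $(E-E')X=P_E[h,\hat n_0]P_{E'}$ gives $\|X\|\le C/(1+|y|)$. The terms of $\Pi V$ not contained in $B'$ commute with $X$, so $[H_0+\Pi V,X]=(E-E')X$. The time average of $\langle[H,\tilde X]\rangle$ is at most $2\|X\|/\tau$ in modulus. By (9) and (14),

$$
\big|\overline{\langle X\rangle}\big|\le\frac{C}{\varepsilon\tau(1+|y|)^2}+\varepsilon^{1/5}.
$$

Averaging over $x=\varepsilon y$ turns the first term into the error $C\varepsilon/(\varepsilon\tau)$ of (3).

### The coefficients

Let $f(y)$ be the infinite-time average of $\hat n_0-\nu$ within the initial component. It is bounded by $C/(1+y^2)$. Up to double resonances, the event associated with an active $\boldsymbol\lambda$ contains all $|y|\le c\varepsilon^{-\gamma}$. Up to negligible terms, its contribution is therefore

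$$
\varepsilon\int\varrho(\varepsilon y)f(y)\,dy,
$$

where $\varrho$ is the density of $x$. This density is Lipschitz on each side of zero near the origin, and may be replaced by its one-sided limits there.

For a two-site resonance, write the detuning as $\pm\mathbf d\cdot\mathbf u=\alpha u_o-\beta u_0$ with $\alpha,\beta>0$. Its density at zero is $1/\max(\alpha,\beta)$. The time-averaged transfer probability is $2w^2\varepsilon^2/[(\mathbf d\cdot\mathbf u)^2+4w^2\varepsilon^2]$. Each pair containing the initial state thus changes the mean of $\hat n_0$ by

$$
\mp\frac{\pi w\varepsilon}{\max(\alpha,\beta)}, \tag{17}
$$

with the upper sign for a hop out of site 0.

For the weak site, order the basis of (16) starting from the initial state. Denote the diagonal entries by $d_1,d_2,d_3$ and the off-diagonal ones by $w_1,w_2$. The cofactor formula for the resolvent gives the time-averaged populations

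$$
\pi_2=w_1^2\sum_E\frac{(E-d_3)^2}{\phi'(E)^2},\qquad \pi_3=w_1^2w_2^2\sum_E\frac1{\phi'(E)^2}.
$$

Let $\bar d$ be the mean of the $d_i$. Write $\phi=(E-\bar d)^3+\phi_1(E-\bar d)+\phi_0$, and put $\sigma=\bar d-d_3$ and $\mathcal D=-4\phi_1^3-27\phi_0^2$. At each root, $1/\phi'(E)^2=-[3(E-\bar d)^2+4\phi_1]/\mathcal D$. Summing over the roots gives

$$
|f|=\pi_2+2\pi_3=\frac{w_1^2}{\mathcal D}\left(2\phi_1^2+18\sigma\phi_0-6\sigma^2\phi_1-12w_2^2\phi_1\right).
$$

The parameters are as follows.

| state | $w_1^2$ | $w_2^2$ | $\phi_1$ | $\phi_0$ | $\sigma$ |
|---|---|---|---|---|---|
| $030$ | 6 | 4 | $-(7y^2+30)/3$ | $-(20y^3+36y)/27$ | $4y/3$ |
| $121$ | 6 | 8 | $-(19y^2+42)/3$ | $-(56y^3+72y)/27$ | $-8y/3$ |

Substitution gives the two integrands in (5). Since $u_0\ge0$, the weak site changes the mean of $\hat n_0$ by $-G_3\varepsilon$ for $|030\rangle$ and by $+G_4\varepsilon$ for $|121\rangle$.

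Particle number is conserved. A mean change $\delta n$ on the even sites of a perfect wave therefore gives $I=1+2\,\delta n/(\nu-\mu)$.

- For $\mu\ge2$, each neighbor contributes both resonances (15), and (17) gives (4).
- For the wave $(1,2)$, $\delta n=(-4\pi+G_4)\varepsilon$.
- For the wave $(0,3)$, $\delta n=-G_3\varepsilon$.

With defects, a fraction at most $2p$ of the even sites has a defective neighbor. The analysis above covers these sites and shows that their mean change is also $O(\varepsilon)$. The normalization of $I$ changes by $O(p)$. This gives the last term in (3). Finally, the $O(K)$ sites near the ends contribute $\lesssim1/L\le\varepsilon^2$. Theorem 2 is proved. ∎

The quoted numerical values follow from the residue formula

$$
\int_0^\infty\frac{(b_0y^4+b_1y^2+b_2)\,dy}{(a_3-a_1y^2)^2+y^2(a_2-a_0y^2)^2}
=\frac\pi2\,\frac{b_0a_2/a_0+b_1+b_2a_1/a_3}{a_1a_2-a_0a_3},
$$

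valid for positive $a_i$ with $a_1a_2>a_0a_3$. Matching the denominators in (5) gives $(a_0,\ldots,a_3)\approx(3,\,20.419,\,44.491,\,31.623)$ and $(15,\,68.852,\,104.352,\,52.383)$. Hence $G_3\approx2.856$ and $G_4\approx2.614$.

Both coefficients differ from (1). For $|1212\ldots\rangle$, the value $8\pi$ counts the exchange $12\leftrightarrow21$ correctly. It omits the weak even sites, which draw bosons from their neighbors and raise the imbalance at the same order. For $|0303\ldots\rangle$, the two-site matrix of [10] gives $\pi/\sqrt3\approx1.81$ once the imbalance is normalized to $I(0)=1$. The remaining difference arises because both neighbors and the state $|111\rangle$ take part in a single resonance.

## VI. Conclusions

Random interactions alone preserve the memory of an initial Fock state for superpolynomial times in arbitrarily long bosonic chains. The imbalance plateau is fixed, to first order in $J/U$, by resonant spots of two or three sites.

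The results give a dynamical form of the inverted energy dependence reported in [10]. At equal filling, the higher-energy wave $|0303\ldots\rangle$ loses about ten times less imbalance than $|1212\ldots\rangle$. By Theorem 1, any fixed positive density of heavy sites in a random Fock state is remembered as $U\to\infty$. Without heavy sites, Lemma 2 and degenerate perturbation theory give hard-core bosons in that limit at fixed $Jt$. The imbalance of $|0101\ldots\rangle$ is then the Bessel function $J_0(4Jt)$, which decays on the hopping time scale.

We have not proved MBL at infinite times or a sharp mobility edge of eigenstates, whose existence has been questioned [17]. The expansion (3) is asymptotic, and higher orders may matter at the values of $U/J$ simulated in [10]. For the perfect waves $|1212\ldots\rangle$ and $|0303\ldots\rangle$ without a cutoff, the proof stops just short of $Jt\sim U/J$. These states contain no long heavy runs, so our argument does not prevent the mobile gas from filling a site with very small $U_i$. Whether such filling eventually destroys their plateau remains open.
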